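# Isolated closed loops of periodic gravity waves without stagnation points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider unidirectional periodic gravity waves with a given vorticity function, flux and wavelength. In this setting a branch issuing from a laminar flow cannot close up. We prove that closed loops occur nevertheless. For any gravity, wavelength and flux, and any $N$, there is a polynomial vorticity function whose solution set has at least $N$ connected components that are simple closed analytic curves. These curves contain no laminar flow. Their waves have one crest and one trough per period and no stagnation points. The loops persist under small changes of the vorticity, so they also occur for finitely many layers of constant vorticity. The waves consist of three thin jets above a slow current, and the proof reduces them to a scalar ordinary differential equation.

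## 1. Introduction

This paper concerns steady periodic gravity waves on a rotational flow of finite depth, in the setting of Constantin and Strauss [6]. The vorticity function, the flux and the wavelength are given, the Bernoulli constant is free, and the relative horizontal velocity never vanishes. The question is whether the set of such waves can contain a closed loop. We show that it can contain any number of them. Each loop is an entire connected component of the solution set and cannot be reached from a laminar flow.

A closed loop is one of the alternatives of global bifurcation theory, and it is usually excluded by nodal properties. This was done for unidirectional waves in [6, 7] and for constant vorticity in [8]. For general vorticity with critical layers the alternative remains in the theorems of Varholm [18] and of Wahlén and Weber [19]. Kozlov [15] showed that such a branch can close only by meeting a second laminar flow. Recently Fan, Mao and Wang [10] proved that this happens for two layers of constant vorticity with prescribed areas. Their loops are small, pass through two laminar flows, and depend on a reversal of the relative velocity between the surface and the interface.

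All these arguments start at a laminar flow, so they give no information on components that contain none. Computations have revealed pieces of branches separated from the laminar flows by gaps [1, 4, 9]. Those pieces end at stagnation or at self-contact of the surface. To our knowledge, no compact component without laminar flows has been found before.

We obtain the loops as closed level curves of the wavelength, regarded as a function of the crest height and the depth. The first task is to produce a minimum with respect to the crest height. A thin fast jet above still water takes the shape of an elastica. We use three such jets, which may separate near the crest. The uppermost jet lifts off in a small blister, and the wavelength passes through a minimum as the blister grows.

The second task is to make the wavelength depend non-monotonically on the depth. A weak current beneath the jets lengthens the wave when it passes through a narrow opening under the trough. To obtain the opposite effect, we let the lowest jet span the crest as a circular arc, meeting the other jets where they are almost vertical. The arc acts as a wedge and magnifies the force of the current. At larger depths this force shortens the wave. A stack of successively weaker currents alternates between the two effects.

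Several ingredients have earlier sources. Formal approximations for thin streams are classical [14]. The variational structure in the height function appears in [5]. Our potential $\Phi$ is a vertical counterpart of the flow-force function [3]. Section 3 uses the Modica–Mortola device [17], and Section 5 uses nodal arguments in the spirit of [6].

### 1.1. The free-boundary problem

Let $g,L,m>0$. We seek a profile $\eta$ and a stream function $\psi$, even and $L$-periodic in $x$, with

$$
\begin{aligned}
&\Delta\psi=\gamma(\psi)&&\text{for }0<y<\eta(x),\\
&\psi=0&&\text{on }y=0,\\
&\psi=m,\quad |\nabla\psi|^2+2gy=Q&&\text{on }y=\eta(x).
\end{aligned}\tag{1.1}
$$

The relative velocity is $(u,v)=(\psi_y,-\psi_x)$. We require $u>0$ in the closed fluid domain. Define the height function by $\psi(x,h(x,p))=p$, so that $\eta=h(\cdot,m)$. If $B$ is a primitive of $\gamma$, put

$$
u=\frac1{h_p},\qquad v=\frac{h_x}{h_p},\qquad T=B(p)-\tfrac12(u^2+v^2).
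$$

Up to a constant, $T$ is the pressure plus $gy$. With $R=(Q/2-B(m))/g$, problem (1.1) becomes

$$
v_x+T_p=0,\qquad h(\cdot,0)=0,\qquad T(\cdot,m)=g(\eta-R).\tag{1.2}
$$

Fix $\alpha\in(0,1)$. Let $X$ be the space of even, $L$-periodic functions in $C^{1,\alpha}(\mathbb R\times[0,m])$ that vanish on $p=0$. As in [7], we understand (1.2) weakly, which makes sense for every $B\in C^\alpha$. Let $\mathcal W$ be the set of solutions $(h,R)\in X\times\mathbb R$ with $h_p>0$. A solution is a *Stokes wave* if $h_x<0$ for $0<x<L/2$ and $0<p\le m$.

### 1.2. Main results

**Theorem 1.1.** *Let $g,L,m>0$ and $N\ge1$. There is a polynomial $\gamma$ for which $\mathcal W$ has at least $N$ connected components, each of which is a simple closed real-analytic curve of Stokes waves. The same holds for every bounded measurable vorticity function sufficiently close to $\gamma$ in $L^\infty(0,m)$.*

In particular, the loops occur for step functions, that is, for finitely many layers of constant vorticity. Since $u>0$ is an open condition, they remain components when critical layers and overhanging profiles are admitted. A continuous real function on a circle is not injective, so the theorem also has the following consequence.

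**Corollary 1.2.** *A rotational Stokes wave is not in general determined by its vorticity function, flux, wavelength and crest speed.*

The waves we construct are steep and their vorticity is large. In our examples no laminar flow has a bifurcation point of period $L$ (Remark 5.3), so local bifurcation produces no waves at all for these data. We do not decide whether an isolated loop can coexist with the continuum of [6].

Section 2 studies the limiting equation for the jets, and Section 3 constructs the slow current. Section 4 justifies the limit for smooth vorticity. The loops are obtained in Section 5.

Rescaling length and time allows us to take $g=1$ and to choose the half-period $\ell=L/2$ freely, provided $m$ remains arbitrary. We regard functions of $x$ as defined on $[0,\ell]$, with the crest at $x=0$, and write $\langle\cdot\rangle$ for their mean.

## 2. The limiting equation

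### 2.1. The elastica and the flow beneath it

Put $\tau(s)=s/\sqrt{1-s^2}$. For $0<a<\sqrt2$ let $E_a$ solve

$$
E''+\tau(E)=0,\qquad E(0)=0,\qquad E'(0)=a.
$$

The graph of $E_a'$ is an elastica. The first integral $\frac12E'^2+1-\sqrt{1-E^2}=\frac12a^2$ and the substitution $E'=a\sin\vartheta$ give the first positive zero of $E_a$:

$$
\ell_*(a)=\int_{-\pi/2}^{\pi/2}\frac{1-2\nu}{\sqrt{1-\nu}}\,d\vartheta,\qquad \nu=\tfrac14a^2\cos^2\vartheta .
$$

The integrand has negative derivative in $\nu\in[0,\frac12]$. Hence $\ell_*$ is smooth on $(0,\sqrt2]$, with $0<\ell_*<\pi$ and $\ell_*'<0$ there. The function $E_a$ is concave on $[0,\ell_*(a)]$ and symmetric about the midpoint. Its maximum tends to $1$ as $a\uparrow\sqrt2$.

Take $b\in(0,\sqrt2)$, and write $\ell_*=\ell_*(b)$ and $r=\ell_*/(2E_b(\ell_*/2))$. Concavity gives $1/r<b$. Define

$$
\zeta_*'=-\tau(\min\{E_b,x/r\}),\qquad \zeta_*(\ell_*)=-b .
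$$

Thus $\zeta_*$ is a circular arc of radius $r$ on $[0,\ell_*/2]$ and equals $E_b'$ on $[\ell_*/2,\ell_*]$. Let

$$
z_*''+\tau'(E_b)z_*=0,\quad z_*(\ell_*)=0,\quad z_*'(\ell_*)=1,\qquad w_*(x)=z_*'(\max\{x,\ell_*/2\}).
$$

For a positive profile $\eta$, let $\mathcal I_0(\eta)$ be the least value of $\frac12\iint|\nabla\psi|^2$ over a half-period, subject to $\psi=0$ on the bed and $\psi=1$ on the profile. If the even periodic extension of $\eta$ is $C^{1,1}$, let $q(x)$ be the speed of this potential flow at $(x,\eta(x))$. For Lipschitz $\varphi$, Hadamard's formula [13, Chapter 5] reads

$$
\frac d{dt}\Big|_{t=0}\mathcal I_0(\eta+t\varphi)=-\frac12\int\varphi\,q^2\,dx.\tag{2.1}
$$

**Lemma 2.1.** *If $b$ is sufficiently close to $\sqrt2$, there are $D_2>D_1>b$ such that $\int w_*q^2\,dx$ is positive for $\eta=\zeta_*+D_1$ and negative for $\eta=\zeta_*+D_2$.*

*Proof.* *Step 1. The weight.* The function $E_b'$ solves the same linear equation as $z_*$ and has no zero in $(\ell_*/2,\ell_*]$. By Sturm's theorem $z_*<0$ on $[\ell_*/2,\ell_*)$. Thus $z_*''>0$ there, and $w_*\le1$.

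By symmetry, $z_*(x)=-(\partial_aE_a)|_{a=b}(\ell_*-x)$. Differentiating $E_a'(\ell_*(a)/2)=0$ in $a$ gives

$$
z_*'(\ell_*/2)=\tfrac12\,\ell_*'(b)\,\tau(\max E_b)\longrightarrow-\infty\qquad(b\uparrow\sqrt2).\tag{2.2}
$$

*Step 2. The larger depth.* Take $D_2=b+1$. Then $\eta\ge1$, so $\psi\le y$ and the speed on the bed is at most $1$. Integrating $\partial_x(2\psi_x\psi_y)+\partial_y(\psi_y^2-\psi_x^2)=0$ over the fluid shows that $\int q^2dx$ equals the integral of the squared speed on the bed. Hence $\int q^2dx\le\pi$.

The part of the fluid with $|x|<\ell_*/2$ is a rectangle capped by a circular arc. As $b\uparrow\sqrt2$ it converges to a rectangle capped by a half-disc. In this region $1-\psi$ dominates the harmonic measure of the bed, and it vanishes on the arc. Hopf's lemma gives $q\ge c_0>0$ for $|x|\le\ell_*/4$, uniformly for $b$ near $\sqrt2$. Therefore

$$
\int w_*q^2\,dx\le\pi+\tfrac14\ell_*c_0^2\,z_*'(\ell_*/2),
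$$

which is negative by (2.2).

*Step 3. The smaller depth.* Fix such a $b$. As $D\downarrow b$, we have $\mathcal I_0(\zeta_*+D)\ge\int dx/(2(\zeta_*+D))\to\infty$. By (2.1) with $\varphi=1$, the integral $\int q^2dx$ is unbounded. Boundary gradient estimates keep $q$ bounded outside any neighbourhood of the trough, and $w_*>\frac12$ near the trough. This gives $D_1$. ∎

We fix $b,r,D_1,D_2$ from now on.

### 2.2. Three jets and a minimum of the wavelength

For small $\delta>0$ set $\beta_1=\delta/r$ and $\beta_2=\beta_1+b$. Define

$$
S(x,F)=\max\Big\{\frac{F-\beta_2x}{\delta},\ \frac{F-\beta_1x}{1+\delta},\ \frac{F}{1+2\delta}\Big\}.\tag{2.3}
$$

The first expression is the largest when $F\ge(\beta_2+\delta b)x$. The third is the largest when $F\le(1+2\delta)x/r$, and the second is the largest in between. Let $F_a$ solve

$$
F''+\tau(S(x,F))=0,\qquad F(0)=0,\qquad F'(0)=a.\tag{2.4}
$$

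In Section 4, $F'$ will be the surface elevation, and the three expressions will correspond to three, two and one separate jets. While $F_a$ is positive it is strictly concave, so $F_a/x$ has negative derivative. The expressions in (2.3) are therefore used in the order listed, and the switches are transversal.

**Lemma 2.2.** *For small $\delta$ there are $\ell\in(0,\pi)$ and $\bar a>\beta_2+\delta b$ such that $\bar F=F_{\bar a}$ is positive on $(0,\ell)$, vanishes at $\ell$, and*

$$
F_a(\ell)>0\qquad\text{for all }a\ne\bar a\text{ near }\bar a .\tag{2.5}
$$

*As $\delta\to0$, we have $\ell\to\ell_*$, $\bar F\to E_b$ in $C^1$, and $\bar s:=S(x,\bar F)\to E_b$ uniformly.*

*Proof.* Take $a=\beta_2+\delta A$, where $A=b\vartheta/\sin\vartheta$ and $\vartheta\in[\pi/4,3\pi/4]$. Write $x=\sqrt\delta\,\xi$ and $S(x,F_a)=\sqrt\delta\,\sigma(\xi)$.

Before the first switch, $\sigma''=-\delta^{-1/2}\tau(\sqrt\delta\sigma)$, with $\sigma(0)=0$ and $\sigma'(0)=A$. Thus $\sigma=A\sin\xi+o(1)$ in $C^1$. The switch occurs when $\sigma=b\xi$, that is, at $\xi=\vartheta+o(1)$. From there to $\xi=\pi$ we have $\sigma=b\xi+o(1)$. Integrating (2.4) up to $x_*=\pi\sqrt\delta$ gives

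$$
F_a(x_*)=\beta_2x_*+O(\delta^{3/2}),\qquad F_a'(x_*)=\beta_2+\delta b\big(\Psi(\vartheta)-\tfrac12\pi^2+o(1)\big),
$$

where $\Psi(\vartheta)=\vartheta\cot\vartheta+\frac12\vartheta^2$. Since $\Psi'=\cot\vartheta\,(1-\vartheta\cot\vartheta)$, this function has a strict maximum at $\pi/2$.

For $x\ge x_*$ only the last two expressions in (2.3) occur. Hence $F_a\to E_b$ in $C^1$ on an interval slightly larger than $[0,\ell_*]$, uniformly in $\vartheta$. The difference of two solutions satisfies a linear equation whose coefficient tends to $\tau'(E_b)$. For the parameters $\vartheta$ and $\vartheta'$, this difference divided by $\delta$ therefore converges to

$$
b\,\big(\Psi(\vartheta)-\Psi(\vartheta')\big)\,\partial_aE_a|_{a=b}.
$$

At $x=\ell_*$ the last factor equals $b\ell_*'(b)<0$. So the first positive zero of $F_a$ is smaller for $\vartheta=\pi/2$ than for $\vartheta=\pi/4$ or $3\pi/4$.

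This zero is analytic in $a$, because the switches are transversal. It thus attains its minimum $\ell$ at an isolated interior minimizer $\bar a$. ∎

Let $0<\bar x_2<\bar x_1<\ell$ be the switching points of $\bar F$. Put $k(x)=\tau'(\bar s)\,S_F(x,\bar F)$, and let

$$
z''+kz=0,\qquad z(\ell)=0,\qquad z'(\ell)=1 .
$$

The function $\partial_aF_a|_{a=\bar a}$ is a nontrivial solution of this equation. It vanishes at $0$, and by (2.5) also at $\ell$. Hence $z(0)=0$. Define

$$
w(x)=z'(\max\{x,\bar x_1\}),\qquad \zeta'=-\tau(\min\{\bar s,x/r\}),\qquad\zeta(\ell)=\bar F'(\ell).
$$

As $\delta\to0$ we have $\bar x_1\to\ell_*/2$. After rescaling $[0,\ell]$ to $[0,\ell_*]$, the weight $w$ tends uniformly to $w_*$. The profile $\zeta$ is bounded in $C^{1,1}$ and tends to $\zeta_*$ in $C^{1,\alpha}$. The signs in Lemma 2.1 therefore persist. We fix a small $\delta$ and conclude from (2.1) that, for some $t_0>0$,

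$$
\mathcal I_0(\zeta+D_1+t_0w)<\mathcal I_0(\zeta+D_1),\qquad \mathcal I_0(\zeta+D_2-t_0w)<\mathcal I_0(\zeta+D_2),\tag{2.6}
$$

all four profiles being positive.

## 3. The slow current

Let $B_*\ge0$ be a bounded Borel function on $[0,m_*]$. For a positive continuous profile $\eta$ put

$$
\mathcal I(\eta)=\inf\int_0^\ell\!\!\int_0^{\eta(x)}\Big(\tfrac12|\nabla\psi|^2+B_*(\psi)\Big)dy\,dx .
$$

The infimum is over $H^1$ functions with $0\le\psi\le m_*$, $\psi(x,0)=0$ and $\psi=m_*$ for $y\ge\eta(x)$. If $0<\theta<1$ and $\theta\eta\le\tilde\eta$, the competitor $\psi(x,y/\theta)$ shows that

$$
\mathcal I(\tilde\eta)\le\theta^{-1}\mathcal I(\eta)+\sup B_*\int(\tilde\eta-\theta\eta)\,dx .
$$

Hence $\mathcal I$ is continuous under uniform convergence. It is bounded on any set of profiles that is bounded above and away from zero.

**Proposition 3.1.** *There are $m_*>0$, a smooth, positive, nonincreasing $B_*$ that is constant near $0$ and near $m_*$, and depths $D_1=d_1<d_2<\dots<d_{2N+1}$, such that*

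$$
\mathcal I\big(\zeta+d_j-(-1)^jt_0w\big)<\mathcal I(\zeta+d_j)\qquad(1\le j\le2N+1).\tag{3.1}
$$

*Proof.* Take $H>D_2$ and a small $\lambda>0$. Put $\pi_n=\lambda+\dots+\lambda^n$, with $\pi_0=0$, and $m_*=\pi_{N+1}$. We first use the step function equal to $\lambda^{2n}/(2H^2)$ on $(\pi_{n-1},\pi_n]$, and continuous at $0$.

Fix $1\le n\le N+1$. Write $H_n=(n-1)H$ and $c_n=(\ell/H)\sum_{1\le i<n}\lambda^{2i}$. We claim that, for each positive Lipschitz $\eta$, as $\lambda\to0$,

$$
\mathcal I_0(\eta)-o(1)\le\lambda^{-2n}\big(\mathcal I(\eta+H_n)-c_n\big)\le\mathcal I_0(\eta)+\frac1{2H^2}\int\eta\,dx+o(1).\tag{3.2}
$$

For the upper bound, let each of the first $n-1$ layers be a uniform flow of thickness $H$. Their total energy is $c_n$. Above them use the potential flow with flux $m_*-\pi_{n-1}=\lambda^n(1+o(1))$.

For the lower bound, take competitors within $o(\lambda^{2n})$ of the infimum. On $\{\psi<\pi_{n-1}\}$ write

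$$
\tfrac12\psi_y^2+B_*=\sqrt{2B_*}\,\psi_y+\tfrac12\big(\psi_y-\sqrt{2B_*}\big)^2 .
$$

The first term on the right integrates to $c_n$. By the upper bound, the integral of the second is $O(\lambda^{2n})$, and $\chi=\lambda^{-n}(\psi-\pi_{n-1})^+$ is bounded in $H^1$. Put

$$
Y=\int_0^{\min\{\psi,\pi_{n-1}\}}\frac{dp}{\sqrt{2B_*(p)}} .
$$

Then $\|(Y_y-1)^+\|_{L^2}=O(\lambda)$, so $(Y-y)^+\to0$ in $L^2$. Since $Y=H_n$ wherever $\chi>0$, every weak limit of $\chi$ vanishes for $y<H_n$. It equals $1$ above $\eta+H_n$. Lower semicontinuity of the Dirichlet integral gives the lower bound in (3.2).

Set $d_{2n-1}=D_1+H_n$ and $d_{2n}=D_2+H_n$. By (2.6) and (3.2), the inequalities (3.1) hold if $H$ is large and then $\lambda$ is small.

Finally, approximate the step function pointwise from above by uniformly bounded smooth functions of the required kind. For each profile the infimum converges, by dominated convergence applied to a fixed competitor. So the finitely many strict inequalities persist. ∎

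We fix $B_*$ and the depths $d_j$. We also put

$$
I=[d_1,d_{2N+1}],\qquad d_0=\tfrac12\big(d_1+\zeta(\ell)\big)>0,\qquad\Lambda=1+\max\tau(\bar s).
$$

## 4. Thin jets

### 4.1. The vorticity and an auxiliary problem

Set $J_1=J_3=\delta$ and $J_2=1$. Let $\mu>0$ be small and $V$ large. Divide $[0,m]$, from the bed upward, into nine intervals:

$$
\text{bed jet},\quad G_{\rm b},\quad\text{slow layer }[p_0,p_1],\quad G_0,\quad\text{jet }1,\quad G_1,\quad\text{jet }2,\quad G_2,\quad\text{jet }3 .
$$

The slow layer has length $\sqrt\mu\,m_*$, each gap $G_i$ has length $V^{-2}$, and jet $j$ has length $J_j/V$. The bed jet takes up the remaining flux. Choose a smooth function $B_V$ as follows.

- On the four jets, $B_V=V^2/2$.
- On the slow layer, $B_V(p)=\mu B_*((p-p_0)/\sqrt\mu)$.
- On $G_i$, we have $B_V\le V^2/2$ and $\min B_V=\beta_i$. Here $\beta_{\rm b}=\mu B_*(0)$ and $\beta_0=\mu B_*(m_*)$, while $\beta_1,\beta_2$ are as in Section 2.

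For small $\mu$ we have $\min B_V=\beta_0<\beta_1$.

Given $d$ and a function $F\in C^{1,1}[0,\ell]$ with $F(0)=F(\ell)=0$, we seek $h\in X$ with $h_p>0$, and $c\in\mathbb R$, such that

$$
v_x+T_p=0,\qquad T(\cdot,m)=F'+c,\qquad\langle\eta\rangle=d.\tag{4.1}
$$

If $\eta'=F''$, this is a water wave with $R=d-c$. Conversely, every water wave solves (4.1) with $F'=\eta-\langle\eta\rangle$.

The pair $(v,T-B)$ is the gradient of $(1+\xi_1^2)/(2\xi_2)$ at $\xi=\nabla h$. The Hessian $A$ of this function satisfies

$$
A\nabla\varphi\cdot\nabla\varphi=u(\varphi_x-v\varphi_p)^2+u^3\varphi_p^2.\tag{4.2}
$$

By strict convexity, (4.1) has at most one solution. Its linearization in $(h,c)$ is invertible, by coercivity and the Schauder theory for Dirichlet and conormal problems [12, 16]. Hence solutions persist, and vary continuously, under small changes of $(d,F',B)$ in $\mathbb R\times C^\alpha\times C^\alpha$.

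For small $\rho>0$ let

$$
\mathcal K=\{F:\ F(0)=F(\ell)=0,\ \|F-\bar F\|_{C^1}\le\rho,\ |F''|\le\Lambda\},
$$

a compact subset of $C^{1,\alpha}$. Consider (4.1) with $B=B_V$, with $d\in I$, and with $tF$ in place of $F$, where $t\in[0,1]$ and $F\in\mathcal K$. We call a solution *admissible* if $|\eta'|\le\Lambda$ and the lower edge of jet 1 lies in $y\ge d_0$. Below, $C$ denotes constants independent of $\rho$, $\mu$ and $V$.

**Lemma 4.1.** *An admissible solution satisfies $|h_x|\le\Lambda$, $|T|\le C$ and $c<\beta_0$. For fixed $\mu$ and $V$, the admissible solutions form a precompact subset of $\{h\in X:h_p>0\}$.*

*Proof.* Elliptic regularity makes $h$ smooth for $p<m$. Differentiation gives $A\nabla h_x=(-T_p,T_x)$, and hence

$$
\operatorname{div}(A\nabla h_x)=0,\qquad\operatorname{div}\big(A\nabla T/\det A\big)=0 .
$$

On the bed, $h_x=0$ and $T_p=0$. The maximum principle gives $|h_x|\le\Lambda$ and $|T-c|\le C$.

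The mean of $T$ equals $c$ on every streamline, and $T<B_V$. Thus $c<\beta_0$. If $-c$ were large, the speed would be large everywhere. Then $h_p$ would be small, contradicting $\langle\eta\rangle\ge d_1$. So $|T|\le C$.

Now fix $\mu$ and $V$. The speed is bounded, and on the surface $u\ge c_1>0$. In physical variables, $\Delta u=\gamma'(\psi)u\le K^2u$ for some $K$, and $u_y=0$ on the bed. Comparison gives

$$
u\ge c_1\cosh(Ky)/\cosh(K\max\eta).
$$

The equations for $h_x$ and $T$ are therefore uniformly elliptic. The conormal data $tF''$ of $h_x$ are bounded, and the surface values of $T$ are uniformly Lipschitz. De Giorgi–Nash estimates, applied to difference quotients in the case of $h_x$, give a Hölder bound for $h_x$ and $T$. This bounds $\nabla h$ and $A$ in a Hölder space. Linear $W^{1,s}$ estimates then bound $\nabla h$ in $C^{\alpha'}$ for every $\alpha'<1$. ∎

### 4.2. The limit of large jet speed

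**Definition 4.2.** A *jet state* consists of Lipschitz functions $\Phi_0,\dots,\Phi_3$, profiles $h_1\le h_2\le h_3$ and a number $c<\beta_1$, such that

$$
\begin{aligned}
&\Phi_j(0)=0,\quad\Phi_j(\ell)=c\ell&&(0\le j\le3),\\
&h_j'=-\tau(s_j),\quad s_j=(\Phi_j-\Phi_{j-1})/J_j&&(1\le j\le3),\\
&\Phi_j'\le\beta_j,\quad(\beta_j-\Phi_j')(h_{j+1}-h_j)=0&&(j=1,2).
\end{aligned}
$$

**Lemma 4.3.** *Fix $\mu$ and take admissible solutions with $V\to\infty$. Along a subsequence, $d$, $t$ and $F$ converge, the last in $C^1$, and there is a jet state with the following properties.*

1. *$\Phi_3=tF+cx$, $\langle h_3\rangle=d$, $h_1\ge d_0$, $|h_j'|\le\Lambda$, $|\Phi_j'|\le C$ and $\Phi_0'\le\beta_0$.*
2. *The lower edge of jet 1 converges uniformly to $h_1$. On the upper half of jet 3, including the surface, $h_x-h_3'\to0$ uniformly.*
3. *For every positive continuous $\tilde\eta$,*

$$
\mu\mathcal I(\tilde\eta)\ge\mu\mathcal I(h_1)+\int\Phi_0'\,(\tilde\eta-h_1)\,dx.\tag{4.3}
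$$

*In particular, $\|\Phi_0'\|_{L^1}+|c|\le C\mu$.*

*Proof.* Define $\Phi(x,p)=\int_0^xT\,dx$. Then $\Phi_x=T$, $\Phi_p=-v$ and $\Phi(\ell,p)=c\ell$. Both $h$ and $\Phi$ are uniformly Lipschitz in $x$. We may assume that they converge uniformly on the edges of all nine intervals.

*Step 1. The jets.* In a jet the flow is irrotational, and its speed is $\sqrt{V^2-2T}$. Hence $h_p\le C/V$. The thickness of each jet, including the bed jet, tends to zero. Let $h_j$ be the limit of jet $j$.

The complex potential maps jet $j$ onto a strip of width $J_j/V$. There $\log(\text{speed}/V)=O(V^{-2})$ is harmonic, with conjugate $\pm\theta$, where $\theta=\arctan h_x$. Therefore $|\nabla\theta|\le CV^{-2}/\operatorname{dist}$, where dist is the distance to the boundary of the strip.

On the middle streamline this gives $|\partial_x\theta|\le C$, so $\theta$ converges uniformly there. Since the slopes are bounded, the same gradient estimate shows that $\theta$ differs from its middle value at the same $x$ by $O(V^{-2})$ in the mean across the jet. Consequently

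$$
\int_{\text{jet }j}\Phi_p\,dp\longrightarrow J_js_j\quad\text{uniformly},\qquad\text{where }h_j'=-\tau(s_j).
$$

Rescale the strip of jet 3 to unit width. The surface values of $\log(\text{speed}/V)$ then have Lipschitz constant $O(V^{-4})$. The boundary estimate for harmonic functions gives $|\nabla\theta|\le CV^{-2}\operatorname{dist}^{-1/2}$ in the upper half. This is integrable up to the surface, which proves part 2.

*Step 2. The gaps.* Everywhere $u+|v|\le CV$. So $\Phi$ varies by $O(V^{-1})$ across $G_i$, and it has a single limit $\Phi_i$ there. On one streamline of the gap $B_V=\beta_i$, so $\Phi_i'\le\beta_i$. Moreover,

$$
\partial_p(\Phi_xh)-\partial_x(\Phi_ph)=Th_p+vh_x\ge\beta_ih_p-\tfrac12u .
$$

Integrate over $(0,\ell)\times G_i$. Let $\Delta_i\ge0$ be the limiting thickness of the gap. Since $T$ converges weakly and $h$ uniformly on both edges, we get $\int\Phi_i'\Delta_i\ge\beta_i\int\Delta_i$. Hence

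$$
(\beta_i-\Phi_i')\Delta_i=0\qquad(i={\rm b},0,1,2).\tag{4.4}
$$

We have obtained a jet state satisfying part 1.

*Step 3. The slow layer.* Let $\tilde\psi$ take values in $[p_0,p_1]$, with $\tilde\psi=p_0$ on the bed and $\tilde\psi=p_1$ above $\tilde\eta$. Evaluate $u,v,T$ at $(x,\tilde\psi(x,y))$. Completing the square gives

$$
\tfrac12|\nabla\tilde\psi|^2+B_V(\tilde\psi)\ge u\tilde\psi_y-v\tilde\psi_x+T=u\tilde\psi_y+\partial_x\big[\Phi(x,\tilde\psi)\big].\tag{4.5}
$$

The integral of the right side over $0<y<\tilde\eta$ is $U+\int T(x,p_1)\tilde\eta\,dx$, where $U=\int_0^\ell\int_{p_0}^{p_1}u\,dp\,dx$. To see this, integrate over a large rectangle and subtract the part above $\tilde\eta$. The infimum of the integral of the left side is $\mu\mathcal I(\tilde\eta)$. Thus

$$
\mu\mathcal I(\tilde\eta)\ge U+\int T(x,p_1)\,\tilde\eta\,dx .
$$

Now take the lower edge $h^-$ of jet 1 as the profile, and the actual stream function truncated to $[p_0,p_1]$ as the competitor. Equality holds in (4.5) in the slow layer. The defect is $\beta_{\rm b}-T(x,p_0)$ below that layer and $\beta_0-T(x,p_1)$ above it. Its integral tends to zero by (4.4). So

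$$
\mu\mathcal I(h^-)\le U+\int T(x,p_1)\,h^-dx+o(1).
$$

Subtracting and passing to the limit gives (4.3). The last assertion follows on taking $\tilde\eta=h_1+\varphi$, with $\varphi$ continuous and $|\varphi|\le d_0/2$. ∎

**Lemma 4.4.** *Consider jet states with a given value of $\langle h_3\rangle$ and with uniform bounds on $h_j'$ and $\Phi_j'$. Their profiles are determined by $(\Phi_0,\Phi_3)$. This dependence is uniformly continuous from $C^0$ to $C^1$.*

*Proof.* Write $[\cdot]$ for the difference between two states, and put $\Delta_j=h_{j+1}-h_j$. Then

$$
\sum_{j=1}^3J_j\int[s_j][\tau(s_j)]=-\int[\Phi_3][h_3']+\int[\Phi_0][h_1']+\sum_{j=1}^2\int[\Phi_j][\Delta_j'] .
$$

Since $\langle\Phi_j'\rangle=c<\beta_j$, each $\Delta_j$ vanishes somewhere and is therefore bounded. The last line of Definition 4.2 gives $[\Phi_j'][\Delta_j]\ge0$. Integrating by parts, we obtain $\int[\Phi_j][\Delta_j']\le C|[c]|$. As $\tau'\ge1$, it follows that

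$$
\sum_j\|[s_j]\|_{L^2}^2\le C\big(\|[\Phi_0]\|_\infty+\|[\Phi_3]\|_\infty\big).
$$

The $s_j$ are uniformly Lipschitz, so they are also close in the supremum norm. The additive constants in the $h_j$ are fixed by $\langle h_3\rangle$ and $\min\Delta_j=0$. ∎

### 4.3. Reduction to a scalar equation

For a solution of (4.1), define the error term

$$
e[d,F]=\eta'+\tau(S(x,F)).
$$

The solution is a water wave exactly when

$$
F''+\tau(S(x,F))=e[d,F].\tag{4.6}
$$

**Proposition 4.5.** *There are $C_0,\kappa>0$ with the following property. Let $\rho$ and $\mu$ be sufficiently small, and then let $V$ be sufficiently large. For all $B$ in a $C^\alpha$ neighbourhood of $B_V$ and all $(d,F)\in I\times\mathcal K$:*

1. *Problem (4.1) has a unique solution. It depends continuously on $(d,F,B)$ and satisfies $|\eta'|<\Lambda$.*
2. *$\|e[d,F]\|_\infty<C_0\mu$.*
3. *$(-1)^j\int z\,e[d_j,F]\,dx>\kappa\mu$ for $1\le j\le2N+1$.*
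4. *If (4.6) holds, the solution is a Stokes wave.*

*Proof.* Here $o(1)$ denotes quantities that tend to zero with $\rho$ and $\mu$, uniformly over the limit states of Lemma 4.3.

*Step 1. Explicit jet states.* Given $\Phi_0$ and $\Phi_3$, put

$$
\sigma_1=\frac{\Phi_3-\beta_2x}{\delta},\qquad\sigma_2=\frac{\Phi_3-\beta_1x}{1+\delta},\qquad\sigma_3=\frac{\Phi_3-\Phi_0}{1+2\delta}.
$$

Suppose that $0\le x_2\le x_1<\ell$, that $\sigma_1=\sigma_2$ at $x_2$, and that $\sigma_2=\sigma_3$ at $x_1$. For $j=1,2$ impose

$$
\Phi_j=\beta_jx\ \text{ on }[0,x_j],\qquad h_j=h_{j+1}\ \text{ on }[x_j,\ell].
$$

Together with $\langle h_3\rangle=d$, this determines all the $\Phi_j$ and $h_j$. The function $s_3$ equals $\sigma_1,\sigma_2,\sigma_3$ on the three successive intervals. The result is a jet state provided that

$$
h_j\le h_{j+1}\ \text{ on }[0,x_j],\qquad\Phi_j'\le\beta_j\ \text{ on }[x_j,\ell].\tag{4.7}
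$$

Take $\Phi_0=0$ and $\Phi_3=t\bar F$. Let the $x_j$ be the switching points of $S(x,t\bar F)$, with $x_j=0$ if a switch is absent. Then

$$
s_3=S(x,t\bar F),\qquad s_2=\min\{s_3,bx\},\qquad s_1=\min\{s_3,x/r\}.
$$

The first condition in (4.7) follows. Each $\sigma_i$ is concave and vanishes at $0$, so $s_3'\le s_3/x$. Hence $s_1'\le1/r$ and $s_2'\le b$. As $\Phi_1=\delta s_1$ and $\Phi_2=\delta s_1+s_2$, the second condition also holds.

Since $S$ increases with $F$, these states have slopes at most $\Lambda-1$, and

$$
h_1\ge h_3(\ell)=d-\int_0^\ell\frac x\ell\,\tau(s_3)\,dx\ge d+\zeta(\ell)\ge2d_0 .
$$

For $t=1$ we have $h_1=\zeta+d$, and the second inequality in (4.7) is strict on $[\bar x_j,\ell]$.

*Step 2. Solvability.* By Lemmas 4.3 and 4.4, the profiles of every limit state are within $o(1)$, in $C^1$, of those just constructed for the same $t$ and $d$. Hence, for large $V$, every admissible solution satisfies both admissibility inequalities strictly.

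At $t=0$ there is a laminar solution, because $\int(2(B_V-c))^{-1/2}dp$ ranges over $(0,\infty)$ for $c<\beta_0$. It is admissible for large $V$, since the layers from jet 1 upward are thin. The set of $t$ having an admissible solution is open by the implicit function theorem and closed by Lemma 4.1. It therefore contains $t=1$. This proves part 1 for $B=B_V$.

*Step 3. The form of a limit state.* Consider a limit state with $t=1$. Then $\Phi_3-\bar F=o(1)$ in $C^1$, $\|\Phi_0\|_\infty\le C\mu$ and $\Phi_0'\le C\mu$. The switches of $\bar F$ are transversal, so there are points $x_j=\bar x_j+o(1)$ as in Step 1. We check (4.7) for the resulting functions.

Beyond $x_j$, the function $\Phi_j$ is a convex combination of $\Phi_3$ and either $\beta_1x$ or $\Phi_0$. The upper bound on $\Phi_0'$ therefore preserves the strict inequality $\Phi_j'<\beta_j$.

On $[0,x_2]$, the function $s_3-s_2=\sigma_1-bx$ is $C^1$-close to a strictly concave function with simple zeros at $0$ and $\bar x_2$. It is thus positive between its zeros $0$ and $x_2$, and $h_2\le h_3$.

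On $[0,x_1]$, the function $s_2-s_1$ is uniformly close to one that is positive on $(0,\bar x_1)$. Near $x_1$ its derivative is at most $s_2'-(\beta_1-\beta_0)/\delta$, which is negative. Hence $\int_x^{x_1}(\tau(s_2)-\tau(s_1))\ge0$ for all $x\le x_1$, that is, $h_1\le h_2$.

By Lemma 4.4, the profiles of the limit state are those given by this construction.

*Step 4. The error term.* Near $\bar x_2$ we have $s_3=\max\{\sigma_1,\sigma_2\}$, and near $\bar x_1$ we have $s_3=\max\{\sigma_2,\sigma_3\}$. Indeed, the relevant differences are strictly decreasing there. Comparing with (2.3) gives $|s_3-S(x,F)|\le C\mu$ everywhere. Outside intervals of length $o(1)$ around $\bar x_1$ and $\bar x_2$,

$$
s_3-S(x,F)=S_F(x,\bar F)\big(cx-\Phi_0\mathbf 1_{x>\bar x_1}\big).
$$

The limiting error $e_\infty=\tau(S(x,F))-\tau(s_3)$ therefore satisfies

$$
\|e_\infty\|_\infty\le C\mu,\qquad\big\|e_\infty+k\,(cx-\Phi_0\mathbf 1_{x>\bar x_1})\big\|_{L^1}=o(1)\mu .
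$$

Now use $z''=-kz$, $z(0)=z(\ell)=0$ and $\Phi_0(\ell)=c\ell$. Integration by parts gives

$$
\int z\,e_\infty\,dx=\int z''\big(cx-\Phi_0\mathbf 1_{x>\bar x_1}\big)dx+o(1)\mu=\int w\,\Phi_0'\,dx+o(1)\mu .
$$

For $d=d_j$ we have $h_1=\zeta+d_j+o(1)$. Insert $\tilde\eta=h_1-(-1)^jt_0w$ in (4.3). By (3.1) and the continuity of $\mathcal I$,

$$
(-1)^j\int w\,\Phi_0'\,dx\ge3\kappa\mu
$$

for a fixed $\kappa>0$. Thus parts 2 and 3 hold, with room to spare, for every limit state. By Lemma 4.3 they hold for $B_V$ when $V$ is large. Since $I\times\mathcal K$ is compact, parts 1–3 persist for nearby $B$.

*Step 5. Monotonicity.* For a water wave, $h_x$ vanishes on the bed and on $x=0,\ell$. Testing the differentiated equation with $\varphi=\max\{h_x,0\}$ gives

$$
\iint A\nabla\varphi\cdot\nabla\varphi=\int\varphi(x,m)^2dx.\tag{4.8}
$$

Let $P$ be the upper half of jet 3 over $(0,\ell)$. There $h_x$ is uniformly close to $-\tau(\bar s)$, which is negative on $(0,\ell)$. So in $P$ the function $\varphi$ is supported within a distance $\epsilon$ of the two sides. We can make $\epsilon$ as small as we wish by our choice of parameters.

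By (4.2), the left side of (4.8) is at least $C^{-1}\iint_P(V\varphi_x^2+V^3\varphi_p^2)$. By the trace and Poincaré inequalities, the right side is at most

$$
C\iint_P\big(V\epsilon^2\varphi_x^2+V^{-1}\varphi_p^2\big).
$$

For small $\epsilon$ and large $V$, this forces $\varphi=0$ in $P$. Then $\varphi=0$ everywhere by (4.8). The strong maximum principle and Hopf's lemma, which holds for divergence-form equations with Hölder coefficients [11], give $h_x<0$ for $0<x<\ell$ and $0<p\le m$. This argument uses only bounds on $\nabla h$, so it also applies for $B$ near $B_V$. ∎

## 5. Closed loops

### 5.1. Compact sets of waves

For $a$ near $\bar a$ and small $e\in C[0,\ell]$, let $F_{a,e}$ solve

$$
F''+\tau(S(x,F))=e,\qquad F(0)=0,\qquad F'(0)=a .
$$

Put $G(a,e)=F_{a,e}(\ell)$ and $\tilde F_{a,e}=F_{a,e}-G(a,e)\,x/\ell$.

The difference $F_{a,e}-F_{a,0}$ has zero initial data and solves $y''+\tilde ky=e$. As $(a,e)\to(\bar a,0)$, the coefficient $\tilde k$ stays bounded and tends to $k$ almost everywhere. Multiplying by $z$ and integrating, we obtain

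$$
G(a,e)=G(a,0)-\int z\,e\,dx+o(1)\|e\|_\infty\qquad\text{as }(a,e)\to(\bar a,0).\tag{5.1}
$$

Fix $\rho$ as in Proposition 4.5. Choose $a_-<\bar a<a_+$ close to $\bar a$, and then $\mu$ small. By (2.5) and (5.1), we can arrange that, for $a\in[a_-,a_+]$ and $\|e\|_\infty\le C_0\mu$,

$$
\begin{gathered}
\tilde F_{a,e}\in\mathcal K,\qquad\|\tilde F_{a,e}-\bar F\|_{C^1}<\rho,\qquad G(a,0)\ge0,\qquad G(a_\pm,e)>0,\\
\Big|G(a,e)-G(a,0)+\int z\,e\,dx\Big|\le\tfrac12\kappa\mu .
\end{gathered}\tag{5.2}
$$

Finally, fix $V$ and the neighbourhood $\mathcal N$ of $B_V$ given by Proposition 4.5.

For $h\in X$ put $d=\langle\eta\rangle$ and $F=\int_0^x(\eta-d)$. For $1\le j\le N$, let $\mathcal U_j$ be the open set of $(h,R)$ with $h_p>0$ and

$$
d_{2j-1}<d<d_{2j+1},\qquad a_-<F'(0)<a_+,\qquad\|F-\bar F\|_{C^1}<\rho,\qquad|\eta'|<\Lambda.\tag{5.3}
$$

These sets are disjoint. Write $\mathcal C_j(B)=\mathcal W\cap\mathcal U_j$.

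**Proposition 5.1.** *For $B\in\mathcal N$, the set $\mathcal C_j(B)$ is nonempty and compact, and it consists of Stokes waves. If $B_n\to B$ in $\mathcal N$, every sequence of points of $\mathcal C_j(B_n)$ has a subsequence converging to a point of $\mathcal C_j(B)$.*

*Proof.* Suppose that a wave satisfies the non-strict form of (5.3). Then $(d,F)\in I\times\mathcal K$, and the wave is the solution given by Proposition 4.5. In particular $|\eta'|<\Lambda$, and it is a Stokes wave.

By (4.6), $F=F_{a,e}$ with $a=F'(0)$, $e=e[d,F]$ and $G(a,e)=0$. Then (5.2) gives $\|F-\bar F\|_{C^1}<\rho$ and $a\ne a_\pm$. If $d=d_i$ with $i$ odd, part 3 of Proposition 4.5 and (5.2) give $G(a,e)\ge\kappa\mu/2$, a contradiction.

So all the inequalities in (5.3) are strict. Compactness and the last assertion now follow from the compactness of $I\times\mathcal K$ and continuous dependence.

To find a wave, take $d=d_{2j}$. Let $\Pi$ be the projection of $\mathbb R$ onto $[a_-,\bar a]$. The map

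$$
(a,e)\longmapsto\big(\Pi(a+G(a,e)),\ e[d_{2j},\tilde F_{a,e}]\big)
$$

sends $[a_-,\bar a]\times\{\|e\|_\infty\le C_0\mu\}$ continuously into a compact subset of itself. By Schauder's theorem it has a fixed point $(a,e)$.

For this $e$ we have $G(a_-,e)>0$. Since $G(\bar a,0)=0$, part 3 of Proposition 4.5 and (5.2) also give $G(\bar a,e)<0$. Hence $a$ is not an endpoint, and $G(a,e)=0$. Thus $\tilde F_{a,e}=F_{a,e}$ solves (4.6), and the corresponding wave belongs to $\mathcal C_j(B)$. ∎

### 5.2. Transversality

At a wave $h$, the kernel of the linearization of (1.2) in $h$ consists of the $\varphi\in X$ for which

$$
\mathcal Q(\varphi,\phi):=\iint A\nabla\varphi\cdot\nabla\phi-\int\varphi(x,m)\,\phi(x,m)\,dx=0\qquad\text{for all }\phi\in X .
$$

**Lemma 5.2.** *Let $B$ be smooth and constant near $p=0$, and let $h$ be a Stokes wave. If $\varphi$ belongs to the kernel and has mean zero on every streamline, then $\varphi=0$.*

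*Proof.* *Step 1. Sign changes on the bed.* Near the bed use the complex potential $\omega=\xi+ip$. Let $Z(\omega)=x+iy$ be the inverse map, and let $\pi/\sigma$ be the half-period in $\xi$.

The function $-u\varphi$ is the variation of the stream function. It is harmonic near the bed and vanishes on it. By reflection, $u\varphi=\operatorname{Im}\chi(\omega)$, where $\chi$ is holomorphic and odd in a strip about the real axis. Write $\chi=\theta_0\omega+\chi_1$ with $\chi_1$ periodic, and expand

$$
Z'=\sum_{n\ge0}a_n\cos n\sigma\omega,\qquad Z'\chi_1=\sum_{n\ge1}b_n\sin n\sigma\omega .
$$

All the coefficients are real. Along a streamline, $\varphi\,dx=\operatorname{Im}\chi\,|Z'|^2d\xi$. For small $p$, the hypothesis therefore reads

$$
\theta_0\,p\Big(a_0^2+\tfrac12\sum_{n\ge1}a_n^2\cosh2n\sigma p\Big)+\tfrac12\sum_{n\ge1}a_nb_n\sinh2n\sigma p=0 .
$$

Both series extend to holomorphic functions of $p$ in a vertical strip, with period $i\pi/\sigma$. Hence $\theta_0=0$, and then $a_nb_n=0$ for all $n$. The streamlines are strictly monotone on a half-period, so $a_1\ne0$ and $b_1=0$.

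Suppose that $\varphi\ne0$. By unique continuation $\chi\not\equiv0$. Since $b_1=0$ and $Z'>0$ on the bed, $\chi$ takes both signs in $(0,\pi/\sigma)$. It also vanishes at both endpoints. Thus $\chi'=u\varphi_p$ has alternating signs at three points $0<x_1<x_2<x_3<\ell$ of the bed.

*Step 2. Nodal domains.* Let $\Omega_i$ be the component of $\{\varphi\ne0\}$ in $(0,\ell)\times(0,m]$ adjacent to $(x_i,0)$. Put $\varphi_i=\varphi\mathbf 1_{\Omega_i}$. Testing with $\varphi_i$ gives $\mathcal Q(\varphi_i,\varphi_i)=0$, so each $\Omega_i$ meets the surface.

Paths from the bed to the surface in $\Omega_1$ and $\Omega_3$ separate $\Omega_2$ from both sides of the rectangle. Hence $\varphi_2$ vanishes near the sides.

On the other hand, $-h_x$ is a positive solution of the same equation and surface condition, and it vanishes on the sides and the bed. It is therefore the ground state of $\mathcal Q$ with these Dirichlet conditions, with simple eigenvalue zero. So $\varphi_2$ is a multiple of $h_x$, which is impossible. ∎

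*Proof of Theorem 1.1.* Write (1.2) as $\mathcal F(h,R,B)=0$, where

$$
\mathcal F(h,R,B)\,\phi=\iint\big(v\phi_x+(T-\eta+R)\phi_p\big).
$$

We regard $\mathcal F$ as a map into the space of functionals $\phi\mapsto\iint(f_1\phi_x+f_2\phi_p)$, with $f_1,f_2\in C^\alpha$ odd and even in $x$, respectively. It is real-analytic on $\{h_p>0\}$.

Its derivative in $h$ is a compact perturbation of an isomorphism, and it is symmetric. So it is Fredholm of index zero, and its range is the annihilator of its kernel. The derivative in $B$, in the direction of a polynomial $P$, is the functional $\phi\mapsto\iint P(p)\phi_p$. A kernel element annihilated by all these functionals has mean zero on every streamline. At points of $\mathcal C_j(B_V)$ it vanishes by Lemma 5.2.

By compactness there are polynomials $P_1,\dots,P_n$ that complete the range at every point of $\bigcup_j\mathcal C_j(B_V)$. Choose a polynomial $B^\sharp$ close to $B_V$ in $C^1$, and set $B_{\mathbf t}=B^\sharp+\sum t_iP_i$. By Proposition 5.1, for small $\mathbf t$ the map

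$$
(h,R,\mathbf t)\longmapsto\mathcal F(h,R,B_{\mathbf t})
$$

is a submersion at all its zeros with $(h,R)\in\bigcup_j\mathcal U_j$. These zeros form an analytic manifold of dimension $n+1$. By Sard's theorem, we can choose a small regular value $\mathbf t$ of its projection to $\mathbb R^n$.

For this $\mathbf t$, the derivative of $\mathcal F$ in $(h,R)$ is onto at every point of $\mathcal C_j(B_{\mathbf t})$. Each $\mathcal C_j(B_{\mathbf t})$ is thus a nonempty compact analytic manifold of dimension one, that is, a finite union of simple closed curves. It is open and closed in $\mathcal W$, so these curves are connected components of $\mathcal W$. This proves the theorem with $\gamma=B_{\mathbf t}'$.

Surjectivity is an open condition. By Proposition 5.1, the conclusion therefore persists for all $B$ close to $B_{\mathbf t}$ in $C^\alpha$. This covers all small perturbations of $\gamma$ in $L^\infty$. ∎

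**Remark 5.3.** For large $V$ and $B$ close to $B_V$, no laminar flow in $\mathcal W$ has a bifurcation point of period $2\ell$. Indeed, a kernel element $\varphi(p)\cos Kx$ at a laminar flow satisfies

$$
\int_0^m\big(u^3\varphi'^2+K^2u\varphi^2\big)dp=\varphi(m)^2 .
$$

Here $T$ is a constant less than $\min B$. On the union of jet 2, $G_2$ and jet 3, it follows that $\int u^{-3}dp=o(1)$ and $\int u\,dp\ge1-o(1)$ as $V\to\infty$. Hence $\varphi=\varphi(m)(1+o(1))$ there, and $K^2\le1+o(1)$. But every nonzero wavenumber of period $2\ell$ is at least $\pi/\ell>1$.
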